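\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}

\begin{document}

\title{Commutativity preserving mappings without semisimplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ and $B$ be unital complex Banach algebras such that neither has $\CC$ as a quotient and at most one has $M_2(\CC)$ as a quotient. We show that every surjective additive mapping $\Phi\colon A\to B$ with $[\Phi(x^2),\Phi(x)]=0$ for all $x$ has the form $\lambda\Psi+\zeta$, where $\lambda$ is central and invertible, $\zeta$ is additive and center-valued, and $\Psi$ is a surjective direct sum of a homomorphism and an anti-homomorphism. This removes semisimplicity, and one of the conditions on quotients, from a theorem of Bre\v sar, Escolano, Peralta, and Villena. The result is a case of a theorem on not necessarily unital algebras over $\mathbb Z[\frac12]$. Examples show that the remaining assumptions cannot be omitted.
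\end{abstract}

\maketitle

\section{Introduction}

Let $A$ and $B$ be rings. We write $[x,y]=xy-yx$ and $x\circ y=xy+yx$, and denote the center of $B$ by $\cZ(B)$. An additive mapping $\Phi\colon A\to B$ that sends commuting pairs to commuting pairs satisfies, in particular,
\begin{equation}\label{cond}
[\Phi(x^2),\Phi(x)]=0\quad\forall x\in A.
\end{equation}
The basic problem is to decide when a surjective $\Phi$ satisfying \eqref{cond} is \emph{standard}, that is,
\begin{equation}\label{std}
\Phi(x)=\lambda\Psi(x)+\zeta(x)\quad\forall x\in A,
\end{equation}
where $\Psi\colon A\to B$ is a Jordan homomorphism (an additive mapping preserving $\circ$), $\zeta\colon A\to\cZ(B)$ is additive, and $\lambda$ is an invertible central element of $B$, or of its multiplier ring if $B$ has no unity.

The study of \eqref{cond} through functional identities began with Bre\v sar's work on prime algebras \cite{B93}. Von Neumann algebras were treated by Bre\v sar and Miers \cite{BM}, and continuous linear commutativity preserving bijections of certain Banach algebras in \cite{B20}. The general result \cite[Theorem 7.3]{BCM} requires the range of $\Phi$ to be a $3$-free subset of a ring whose center is a field. The closest result to ours is due to Bre\v sar, Escolano, Peralta, and Villena \cite{BEPV}. They proved that $\Phi$ is standard if $A$ and $B$ are unital complex Banach algebras, neither has a quotient isomorphic to $\CC$ or $M_2(\CC)$, and $B$ is semisimple.

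Our aim is to determine which of these assumptions are needed. We show that semisimplicity is not, and that it is enough to exclude the quotient $M_2(\CC)$ for either one of the two algebras (Corollary \ref{banach}). Norms and unities can be dispensed with as well. The main result, Theorem \ref{main}, applies to algebras $A$ and $B$ over $\mathbb Z[\frac12]$ with no nonzero commutative or nil quotients, provided that $B$ has zero annihilators and one of the two has no prime quotient of degree $2$.

The proof in \cite{BEPV} solves the problem in each primitive quotient of $B$, and so gives no information inside the radical. We instead solve the relevant functional identities in $B$ itself. From \cite{BEPV} we take the observation that the values of the polynomial
\[
f(X,Y)=\bigl[[X^2,Y],[X,Y]\bigr]
\]
generate $B$ as an ideal. We combine it with the substitution $x\mapsto xt$, a classical device in this theory (see \cite{Bei} and \cite[Chapter 2]{BCM}). The classical argument relies on one suitable element $t$, which our assumptions do not provide. The new point is to arrange the substitutions into two commuting families of operators, which can then be summed over many different $t$ (Proposition \ref{FI}).

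Section \ref{s2} contains the proof of the main theorem. Section \ref{s3} lists some Banach algebras that it newly covers. In Section \ref{s4} we show that its assumptions, including the presence of $\frac12$, cannot be omitted, and we characterize the unital Banach algebras that can serve as domains.

\section{Main theorem}\label{s2}

In this section a \emph{ring} is an associative, not necessarily unital, algebra over $\mathbb Z[\frac12]$. Ideals, quotients, and Jordan subrings are understood accordingly. Additive mappings between such rings are automatically $\mathbb Z[\frac12]$-linear.

We begin with the form of Posner's theorem that we need (see \cite[Chapters 1 and 2]{Row}).

\begin{theorem}\label{posner}
Let $R$ be a prime ring satisfying a homogeneous polynomial identity $g$ with integer coefficients, one of which is $1$. Then $\cZ(R)\ne0$, and the ring of central quotients of $R$ is a central simple algebra of some finite dimension $n^2$ over the field of fractions $K$ of $\cZ(R)$. Moreover, $g$ vanishes on $M_n(K)$.
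\end{theorem}

We call $n$ the \emph{degree} of $R$. A prime ring with no such identity has degree $\infty$.

\begin{remark}\label{rem}
(a) A prime ring of degree at least $2$ does not satisfy the identity $\bigl[[[X_1,X_2],X_3],[[X_4,X_5],X_6]\bigr]$, since $e_{12}=[[e_{11},e_{12}],e_{22}]$ and $e_{21}=[[e_{22},e_{21}],e_{11}]$ do not commute.

(b) A prime ring of degree at least $3$ satisfies neither $f$ nor the standard polynomial $s_4$, since $f(e_{12}+e_{23},e_{31})=e_{32}-e_{21}$ and $s_4(e_{11},e_{12},e_{22},e_{23})=e_{13}$. On the other hand, $f$ vanishes on $M_2(K)$ by the Cayley--Hamilton theorem.

(c) A ring $B$ is \emph{faithful} if each of $bB=0$ and $Bb=0$ implies $b=0$. Its \emph{multiplier ring} $\cM(B)$ then consists of the pairs $m$ of mappings $b\mapsto mb$, $b\mapsto bm$ of $B$ into itself such that $a(mb)=(am)b$ for all $a,b\in B$; additivity is automatic (see \cite{Joh}). It is a unital ring containing $B$ as an ideal, and each of $mB=0$ and $Bm=0$ implies $m=0$. Its center, denoted by $\cC(B)$, consists of the multipliers that commute with $B$. If $B$ is unital, then $\cM(B)=B$ and $\cC(B)=\cZ(B)$.
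\end{remark}

We call a ring \emph{admissible} if it has no nonzero quotient that is commutative or nil. For a unital ring, only the commutative quotients matter.

\begin{lemma}\label{gen}
Let $R$ be an admissible ring.
\begin{enumerate}
\item[\rm(a)] Every proper ideal of $R$ lies in a prime ideal.
\item[\rm(b)] The Jordan subring generated by $[[R,R],R]$ is $R$. In particular, $R$ is generated as a ring by commutators.
\item[\rm(c)] If $R$ has no prime quotient of degree $2$, then every element of $R$ is a finite sum of elements $af(t,c)b$ with $a,b,c,t\in R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $I\neq R$ is an ideal, some $a\in R$ has no power in $I$. An ideal maximal among those containing $I$ and no power of $a$ is prime.

(b) Let $J$ be this Jordan subring. Inner derivations preserve $[[R,R],R]$, so $[J,R]\subseteq J$. As $2ab=a\circ b+[a,b]$, it follows that $J$ is a subring. As in \cite[Chapter 1]{Her}, the formulas
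\[
[a,b]r=[a,br]-b[a,r],\qquad sw=[s,w]+ws
\]
show that $J$ contains the ideal generated by $[J,J]$. If $J\ne R$, this ideal lies in a prime ideal $P$. Since $R/P$ is not commutative, this contradicts Remark \ref{rem}(a).

(c) These sums form an ideal. A prime ideal containing it would contain all values of $f$, contrary to Remark \ref{rem}(b). Now apply (a).
\end{proof}

The next result is the key to the paper.

\begin{proposition}\label{FI}
Let $B$ be a faithful admissible ring with no prime quotient of degree $2$. Let $x\mapsto\bar x$ be a mapping from a set $S$ onto the subring $B+\mathbb Z[\frac12]1$ of $\cM(B)$, and let $n\in\{2,3\}$. Suppose that $E_i,F_i\colon S^n\to\cM(B)$ do not depend on the variable $x_i$ and satisfy
\[
\sum_{i=1}^nE_i\bar x_i=\sum_{j=1}^n\bar x_jF_j\quad\text{on }S^n.
\]
Then there are mappings $p_{ij}\colon S^n\to\cM(B)$, $i\ne j$, independent of $x_i$ and $x_j$, and $\lambda_i\colon S^n\to\cC(B)$, independent of $x_i$, such that
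\[
E_i=\sum_{j\ne i}\bar x_jp_{ij}+\lambda_i,\qquad
F_j=\sum_{i\ne j}p_{ij}\bar x_i+\lambda_j .
\]
\end{proposition}

\begin{proof}
Choose a right inverse $\sigma$ of $x\mapsto\bar x$ and put $o=\sigma(1)$. Let $\mathcal F$ be the additive group of all mappings $S^n\to\cM(B)$. Let $\mathcal U_i$ consist of the mappings $E\bar x_i$ with $E$ independent of $x_i$, and $\mathcal V_j$ of the mappings $\bar x_jF$ with $F$ independent of $x_j$. Thus
\begin{equation}\label{UV}
h\in\mathcal U_i\iff h=(h|_{x_i=o})\,\bar x_i,\qquad
h\in\mathcal V_j\iff h=\bar x_j\,(h|_{x_j=o}).
\end{equation}
For $a\in B$ define additive operators on $\mathcal F$ by
\begin{align*}
r_ah&=ha,& r_{i,a}h&=h(x_1,\dots,\sigma(\bar x_ia),\dots,x_n),\\
l_ah&=ah,& l_{i,a}h&=h(x_1,\dots,\sigma(a\bar x_i),\dots,x_n).
\end{align*}
Integer combinations of products of the operators in the first line will be called \emph{right operators}. \emph{Left operators} are defined in the same way from the second line. By associativity, every right operator commutes with every left operator. Right operators preserve each $\mathcal V_j$, and left operators preserve each $\mathcal U_i$.

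We claim that for every $i$ and every $w\in B$ there is a right operator $P_{i,w}$, whose range consists of $B$-valued mappings, such that
\[
P_{i,w}h=hw\quad(h\in\mathcal U_i),\qquad P_{i,w}\,\mathcal U_j=0\quad(j\ne i).
\]
By Lemma \ref{gen}(c), we may assume that $w=af(t,c)b$. Write
\[
T(m):=a\bigl[[m,c],[t,c]\bigr]b=\sum_ka_kmb_k\quad(m\in\cM(B))
\]
with $a_k,b_k\in B$. Then $T(1)=T(t)=0$ and $T(t^2)=w$. Put
\[
D=r_t^{\,3-n}\prod_{j\ne i}(r_t-r_{j,t}),\qquad P_{i,w}=\sum_kr_{b_k}r_{i,a_k}D.
\]
The factors of $D$ commute and $r_t-r_{j,t}$ annihilates $\mathcal U_j$, so $D\,\mathcal U_j=0$ for $j\neq i$. For $E\bar x_i\in\mathcal U_i$, expanding $D$ gives
\[
D(E\bar x_i)=E\bar x_it^2+E'\bar x_it+E''\bar x_i
\]
with $E',E''$ independent of $x_i$. Therefore
\[
P_{i,w}(E\bar x_i)=E\bar x_iT(t^2)+E'\bar x_iT(t)+E''\bar x_iT(1)=E\bar x_iw,
\]
which proves the claim. Symmetrically, summing operators of the form $\sum_kl_{a_k}l_{j,b_k}\,l_t^{\,3-n}\prod_{i\ne j}(l_t-l_{i,t})$, we obtain left operators $Q_{j,w}$, with range in the $B$-valued mappings, such that $Q_{j,w}h=wh$ on $\mathcal V_j$ and $Q_{j,w}\mathcal V_i=0$ for $i\ne j$.

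Now let $u_i=E_i\bar x_i$, $v_j=\bar x_jF_j$, and $h=\sum_iu_i=\sum_jv_j$. For $w,w'\in B$,
\[
(Q_{j,w'}u_i)w=Q_{j,w'}P_{i,w}h=P_{i,w}Q_{j,w'}h=w'(P_{i,w}v_j).
\]
Hence there is $h_{ij}\in\mathcal F$ such that
\[
h_{ij}w=P_{i,w}v_j\in\mathcal V_j,\qquad wh_{ij}=Q_{j,w}u_i\in\mathcal U_i\qquad\forall w\in B.
\]
By \eqref{UV} and faithfulness, $h_{ij}\in\mathcal U_i\cap\mathcal V_j$. Further, $\sum_jh_{ij}w=P_{i,w}h=u_iw$ for all $w$, and similarly on the other side, so
\begin{equation}\label{sums}
u_i=\sum_jh_{ij},\qquad v_j=\sum_ih_{ij}.
\end{equation}
For $i\ne j$, \eqref{UV} gives $h_{ij}=\bar x_jp_{ij}\bar x_i$ with $p_{ij}=h_{ij}|_{x_i=x_j=o}$. It also gives $h_{ii}=\lambda_i\bar x_i=\bar x_i\lambda_i$ with $\lambda_i=h_{ii}|_{x_i=o}$, so $\lambda_i$ takes values in $\cC(B)$. It remains to set $x_i=o$ in the first formula of \eqref{sums} and $x_j=o$ in the second.
\end{proof}

As in \cite{B93}, we now regard \eqref{cond} as a functional identity for the unknown mapping $x\mapsto\Phi(x^2)$.

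\begin{lemma}\label{trace}
Let $B$ be as in Proposition \ref{FI}, let $A$ be any ring, and let $\Phi\colon A\to B$ be a surjective additive mapping satisfying \eqref{cond}. Then there are $\alpha\in\cC(B)$ and an additive mapping $\beta\colon A\to\cC(B)$ such that
\begin{equation}\label{sq}
\Phi(x^2)-\alpha\Phi(x)^2-2\beta(x)\Phi(x)\in\cC(B)\quad\forall x\in A.
\end{equation}
\end{lemma}

\begin{proof}
Let $S=A\oplus\mathbb Z[\frac12]1$ be the unitization of $A$ and extend $\Phi$ by $\Phi(1)=1$. Then \eqref{cond} holds on $S$. Write $\bar x=\Phi(x)$ and $G(x,y)=\frac12\Phi(x\circ y)$. Linearizing \eqref{cond} gives
\[
[G(x_2,x_3),\bar x_1]+[G(x_1,x_3),\bar x_2]+[G(x_1,x_2),\bar x_3]=0.
\]
The formulas for $E_3$ and $F_3$ in Proposition \ref{FI} read
\begin{align*}
G(x,y)&=\bar xp_{31}(y)+\bar yp_{32}(x)+\lambda_3(x,y)\\
&=p_{13}(y)\bar x+p_{23}(x)\bar y+\lambda_3(x,y).
\end{align*}
Cancel $\lambda_3$ and apply the proposition with $n=2$. We get $p_{31}(y)=a\bar y+\mu_1(y)$ and $p_{32}(x)=b\bar x+\mu_2(x)$, where $a,b\in\cM(B)$ and $\mu_1,\mu_2\colon S\to\cC(B)$. Put $\alpha=a+b$ and $\beta=\frac12(\mu_1+\mu_2)$. Since $G$ is symmetric,
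\begin{equation}\label{G}
G(x,y)-\tfrac12(\bar x\alpha\bar y+\bar y\alpha\bar x)-\beta(x)\bar y-\beta(y)\bar x\in\cC(B).
\end{equation}
Take $y=x$ and commute with $\bar x$. This gives $\bar x[\alpha,\bar x]\bar x=0$ for all $x\in S$. Replacing $x$ by $1+x$ and by $1-x$ and adding, we obtain $[\alpha,\bar x]=0$. Thus $\alpha\in\cC(B)$, and \eqref{sq} follows.

Finally, by \eqref{G}, the element $\gamma=\beta(x+x')-\beta(x)-\beta(x')$ satisfies $\gamma B\subseteq\cC(B)$. Hence $\gamma[B,B]=0$, so $\gamma B=0$ by Lemma \ref{gen}(b), and $\gamma=0$.
\end{proof}

The next lemma will be used twice: to transfer the condition on quotients of degree $2$ from $A$ to $B$, and to prove that $\alpha$ is invertible.

\begin{lemma}\label{quad}
Let $A$ be an admissible ring, and let $V$ be a vector space of dimension at least $2$ over a field $K$ of characteristic not $2$. Let $\varphi\colon A\to V$ be an additive mapping whose range spans $V$. If $\varphi(x^2)$ and $\varphi(x)$ are linearly dependent for every $x\in A$, then $\dim V\le3$ and $A$ has a prime quotient of degree $2$.
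\end{lemma}

\begin{proof}
Extending scalars, we may assume that $K$ is algebraically closed. Let $R=K1\oplus(A\otimes_{\mathbb Z}K)$, and extend $\varphi$ to a $K$-linear surjection $R\to V$ with $\varphi(1)=0$. As $2$ is invertible, all linearizations of the cubic identity $\varphi(x^2)\wedge\varphi(x)=0$ hold on $A$, so the identity holds on $R$. We will repeatedly use that a product of nonzero polynomial functions on a vector space over $K$ is nonzero.

Take a nonzero linear functional $\omega$ on $V$ and put $\ell=\omega\varphi$. Then $\ell(x^2)\varphi(x)=\ell(x)\varphi(x^2)$. Since $\dim V\geq2$, $\varphi$ is not identically zero on $\ker\ell$. Hence the quadratic form $\ell(x^2)$ vanishes on $\ker\ell$, so $\ell(x^2)=\mu(x)\ell(x)$ for a linear functional $\mu$ on $R$. Cancelling $\ell$, we get $\varphi(x^2)=\mu(x)\varphi(x)$, and so
\[
\varphi(x\circ y)=\mu(x)\varphi(y)+\mu(y)\varphi(x)\quad\forall x,y\in R.
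\]
Taking $y=1$ shows that $\mu(1)=2$. Thus $R=K1\oplus R_0$ with $R_0=\ker\mu$. Set
\[
\langle x,y\rangle=\tfrac12\mu(x\circ y),\qquad
N=\{k\in R_0:\varphi(k)=0,\ \langle k,R_0\rangle=0\}.
\]
For $x,y\in R_0$, applying $\varphi$ to $(x^2\circ y)\circ x=x^2\circ(y\circ x)$ gives $\mu(x^2\circ y)\varphi(x)=0$. Therefore $\mu(x^2\circ y)=0$ for all $x,y\in R_0$. It follows that $x\circ x-\langle x,x\rangle1\in N$, and hence
\begin{equation}\label{cliff}
x\circ y-\langle x,y\rangle1\in N\quad\forall x,y\in R_0.
\end{equation}
In particular, $N\circ R\subseteq N$. In view of the identity
\begin{equation}\label{triple}
[[x,y],z]=x\circ(y\circ z)-y\circ(x\circ z),
\end{equation}
both $[[a,b],k]$ and $[a,b]\circ k$ lie in $N$ for $a,b\in R$ and $k\in N$. So $N$ is invariant under left and right multiplication by commutators. By Lemma \ref{gen}(b), it is an ideal of $R$.

Let $H=R/N=K1\oplus H_0$, where $H_0=R_0/N$, and let $\theta\colon A\to H$ be the natural homomorphism. Both $\varphi$ and the form $\langle\,,\rangle$ descend to $H_0$, and $\varphi(H_0)=V$. In particular, $\theta\neq0$. By \eqref{cliff}, $x\circ y=\langle x,y\rangle1$ for $x,y\in H_0$.

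Suppose that the form has rank at most $1$ on $H_0$, and let $H_1$ be its radical. Each $k\in H_1$ satisfies $k^2=0$ and $kH=Hk$, so $H_1H$ is a nil ideal. The quotient $H/H_1H$ is spanned by $1$ and one further element, so it is commutative. Admissibility gives first $\theta(A)\subseteq H_1H$ and then $\theta(A)=0$, a contradiction.

Hence there are $i,j\in H_0$ with $i^2=j^2=1$ and $ij=-ji$. They generate a unital copy of $M_2(K)$, so $H\cong M_2(K)\otimes E$, where $E$ is their centralizer. If $e\in E\cap H_0$, then $2ei=e\circ i\in K1$, so $e\in Ki$. Likewise $e\in Kj$, and so $e=0$. Thus $E=K1$ and $H\cong M_2(K)$, whence $\dim V\le\dim H_0=3$. The span of $\theta(A)$ is a nonzero ideal of $H$, so it equals $H$. Therefore $\theta(A)$ is prime and noncommutative, and it has degree $2$ by Remark \ref{rem}(b).
\end{proof}

For a faithful ring $B$, we say that $\Psi\colon A\to B$ is the \emph{direct sum of a homomorphism and an anti-homomorphism} if, for some idempotent $e\in\cC(B)$, the mapping $e\Psi$ is a ring homomorphism and $(1-e)\Psi$ is a ring anti-homomorphism. For algebras over a field, results of the following type are known: see \cite[Theorem 2.10]{BZ} for the unital case and \cite[Theorem A]{Nam} for the nonunital one. We include a proof in our setting.

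\begin{lemma}\label{split}
A Jordan homomorphism $\Psi$ from a ring $A$ onto a faithful admissible ring $B$ is the direct sum of a homomorphism and an anti-homomorphism.
\end{lemma}

\begin{proof}
Put $u(x,y)=\Psi(xy)-\Psi(x)\Psi(y)$ and $v(x,y)=\Psi(xy)-\Psi(y)\Psi(x)$, and write $\{a,b\}_r=arb+bra$. Recall that $\Psi$ preserves the products $xyx$ and $xyz+zyx$. Applying $\Psi$ to both sides of $x(yzy)x+y(xzx)y=(xy)z(yx)+(yx)z(xy)$ gives the classical identity (cf.\ \cite[Chapter 3]{Her})
\begin{equation}\label{herst}
\{u(x,y),v(x,y)\}_r=0\quad\forall x,y\in A,\ r\in B.
\end{equation}
In any ring, if $\{a,b\}_r=0$ for all $r$, then $a(rbs)b=-brbsa=brasb=-arbsb$, so $arbsb=0$ for all $r,s$.

Fix $x,y\in A$ and let $I=Bv(x,y)B$. Consider the increasing ideals $N_0=0$ and $N_k=\{a\in B:aI^k=0\}$, $k\geq1$. The preceding observation, applied in $B/N_k$, shows that
\begin{equation}\label{step}
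\{a,v(x,y)\}_r\in N_k\ \ \forall r\in B\quad\Longrightarrow\quad a\in N_{k+2}.
\end{equation}
Thus $u(x,y)\in N_2$. Linearizing \eqref{herst} in one variable and using \eqref{step}, we get $u(x',y),u(x,y')\in N_4$ for all $x',y'\in A$. Linearizing in both variables then gives $\{u(x',y'),v(x,y)\}_r\in N_4$, so $u(x',y')\in N_6$. The same argument applies with $u$ and $v$ interchanged. Hence the ideals
\[
U=\sum_{x,y}\bigl(Bu(x,y)B\bigr)^6,\qquad V=\sum_{x,y}\bigl(Bv(x,y)B\bigr)^6
\]
satisfy $u(A,A)V=0$ and $v(A,A)U=0$. In particular, $UV=VU=0$.

A prime ideal containing $U+V$ would contain all the elements $v(x,y)-u(x,y)=[\Psi(x),\Psi(y)]$, which is impossible. So $U+V=B$ by Lemma \ref{gen}(a). Then $(U\cap V)B=0$, and therefore $B=U\oplus V$. The projection onto $V$ is an idempotent $e\in\cC(B)$, and faithfulness gives $eu(A,A)=0$ and $(1-e)v(A,A)=0$.
\end{proof}

We can now state and prove the main theorem.

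\begin{theorem}\label{main}
Let $A$ and $B$ be algebras over $\mathbb Z[\frac12]$ with no nonzero commutative or nil quotients, and let $B$ be faithful. Suppose that at least one of $A$ and $B$ has no prime quotient of degree $2$. If $\Phi\colon A\to B$ is a surjective additive mapping satisfying \eqref{cond}, then
\[
\Phi(x)=\lambda\Psi(x)+\zeta(x)\quad\forall x\in A,
\]
where $\lambda$ is an invertible element of $\cC(B)$, $\zeta\colon A\to\cZ(B)$ is additive, and $\Psi\colon A\to B$ is a surjective direct sum of a homomorphism and an anti-homomorphism.
\end{theorem}

\begin{proof}
Write $\cC=\cC(B)$.

\emph{Step 1: $B$ has no prime quotient of degree $2$.} Otherwise, Theorem \ref{posner} and passage to a splitting field $K$ give a homomorphism $\pi\colon B\to M_2(K)$ whose range spans $M_2(K)$. The centralizer of a nonscalar matrix $m\in M_2(K)$ is $K1+Km$. Lemma \ref{quad} therefore applies to the mapping $A\to M_2(K)/K1$ induced by $\pi\Phi$. It shows that $A$, too, has a prime quotient of degree $2$, contrary to the assumption.

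We may thus take $\alpha$ and $\beta$ from Lemma \ref{trace}.

\emph{Step 2: $\alpha$ is invertible.} Suppose that $\alpha B\ne B$, and take a prime ideal $P\supseteq\alpha B$. For $\gamma\in\cC$ we have $(\gamma P)B\subseteq P$, so $\gamma P\subseteq P$. Also, if $\gamma b\in P$ for some $b\in B\setminus P$, then $(\gamma B)Bb\subseteq P$, so $\gamma B\subseteq P$. Consequently, $\cC/\{\gamma:\gamma B\subseteq P\}$ is a domain over which $B/P$ is a torsion-free algebra. Extending scalars to the field of fractions $K$ of this domain, we embed $B/P$ in a $K$-algebra $D$ that it spans.

As $D$ is not commutative, $V=D/\cZ(D)$ has dimension at least $2$. Let $\varphi\colon A\to V$ be induced by $\Phi$. The element in \eqref{sq} lies in $B\cap\cC=\cZ(B)$, and $\alpha B\subseteq P$. Hence $\varphi(x^2)\in K\varphi(x)$ for all $x$, and Lemma \ref{quad} gives $\dim V\le3$. The alternating multilinear polynomial $s_4$ vanishes whenever one of its arguments is central, so it vanishes on $D$. But $B/P$ has degree at least $3$, and we have contradicted Remark \ref{rem}(b).

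Thus $\alpha B=B$. If $b\in B$ and $\alpha b=0$, then $bB=b\alpha B=0$, so $b=0$. Multiplication by $\alpha$ is therefore a bimodule automorphism of $B$, and its inverse defines $\alpha^{-1}\in\cC$.

\emph{Step 3: $\Psi:=\alpha\Phi+\beta$ is a Jordan homomorphism from $A$ to $\cM(B)$.} By \eqref{sq}, $\Psi(x^2)-\Psi(x)^2\in\cC$, and hence
\[
\varepsilon(x,y):=\Psi(x\circ y)-\Psi(x)\circ\Psi(y)\in\cC.
\]
Fix $z\in A$ and put $\delta(x)=\varepsilon(x,z)$. By \eqref{triple}, modulo $\cC$ we have
\[
\Psi([[x,y],z])\equiv[[\Psi(x),\Psi(y)],\Psi(z)]+2\delta(y)\Psi(x)-2\delta(x)\Psi(y).
\]
Apply this to the relations $[x,x^2]=0$ and $[x,x\circ y]+[y,x^2]=0$. The same relations hold in $\cM(B)$, and $\Psi$ preserves $\circ$ modulo $\cC$, so the double commutators cancel. With $t=\Psi(x)$, we are left with
\begin{gather}
\delta(x^2)t-\delta(x)t^2\in\cC,\label{d1}\\
\delta(x\circ y)t-\delta(x)\Psi(x\circ y)+\delta(x^2)\Psi(y)-\delta(y)t^2\in\cC.\label{d2}
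\end{gather}
Take $c\in B$ and let $T(m)=[[m,c],[t,c]]$ for $m\in\cM(B)$. This mapping is $\cC$-linear, vanishes at $1$ and $t$, and sends $t^2$ to $f(t,c)$. From \eqref{d1} we get
\[
\delta(x)f(t,c)=0\qquad\text{and}\qquad\delta(x^2)[t,c]=\delta(x)[t^2,c].
\]
The second equality shows that $\delta(x^2)T(m)\in\delta(x)B$ for every $m$. Applying $T$ to \eqref{d2} thus gives $\delta(y)f(t,c)\in\delta(x)B$. By the first equality, $\delta(y)f(t,c)Bf(t,c)=0$. Now $f(t,c)=\alpha^3f(\Phi(x),c)$, $\alpha$ is invertible, and $\Phi$ is surjective. Hence
\[
\delta(y)f(b,c)Bf(b,c)=0\quad\forall y\in A,\ b,c\in B.
\]
A prime ideal containing the ideal $\{w\in B:\delta(y)w=0\}$ would therefore contain all values of $f$, contrary to Remark \ref{rem}(b). By Lemma \ref{gen}(a), $\delta(y)B=0$. This proves that $\varepsilon=0$.

\emph{Step 4: conclusion.} By \eqref{triple} and Step 3,
\[
\Psi([[x,y],z])=[[\alpha\Phi(x),\alpha\Phi(y)],\alpha\Phi(z)].
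\]
Since $\alpha\Phi(A)=B$, we obtain $\Psi([[A,A],A])=[[B,B],B]$. Lemma \ref{gen}(b), applied to both rings, yields $\Psi(A)=B$. In particular, $\beta=\Psi-\alpha\Phi$ takes values in $B\cap\cC=\cZ(B)$. Put $\lambda=\alpha^{-1}$ and $\zeta=-\alpha^{-1}\beta$, and apply Lemma \ref{split} to $\Psi$.
\end{proof}

\begin{corollary}\label{banach}
Let $A$ and $B$ be unital complex Banach algebras with no quotient isomorphic to $\CC$, and suppose that at least one of them has no quotient isomorphic to $M_2(\CC)$. Then every surjective additive mapping $\Phi\colon A\to B$ satisfying \eqref{cond} has the form \eqref{std}, where $\lambda\in\cZ(B)$ is invertible, $\zeta\colon A\to\cZ(B)$ is additive, and $\Psi$ is a surjective direct sum of a homomorphism and an anti-homomorphism.
\end{corollary}

\begin{proof}
A unital ring is faithful and has no nonzero nil quotient. Suppose that a unital complex Banach algebra has a nonzero commutative quotient, or a prime quotient of degree $2$. Passing to a maximal ideal, we obtain a simple quotient of degree $1$, or of degree at most $2$, respectively. This quotient is a Banach algebra whose center is $\CC$ by the Gelfand--Mazur theorem. So it is $\CC$ in the first case, and $\CC$ or $M_2(\CC)$ in the second. Hence Theorem \ref{main} applies.
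\end{proof}

\section{Examples}\label{s3}

We record two sources of Banach algebras to which our results apply and the theorem of \cite{BEPV} in general does not.

\begin{example}[Quotients and tensor products]
It is observed in \cite[Section 3]{BEPV} that the absence of the quotients $\CC$ and $M_2(\CC)$ passes from a unital Banach algebra $E$ to every unital Banach algebra that receives a unital homomorphism from $E$. Semisimplicity has no such permanence. Corollary \ref{banach} allows all these algebras as $B$, with $A$ any unital Banach algebra without characters. This includes $E\widehat\otimes D$ for every unital Banach algebra $D$, and every nonzero quotient of $E$ by a closed ideal. For $E$ one may take any properly infinite unital Banach algebra, such as $\mathcal B(X)$ for a Banach space $X\cong X\oplus X$.
\end{example}

\begin{example}[Algebras without unity]
Let $D$ be a complex Banach algebra with a bounded two-sided approximate identity, and let $R=M_n(D)$ with $n\ge3$. Then $R$ has such an approximate identity too, so it is faithful. By the Allan--Sinclair factorization theorem \cite{AS}, for each $x\in R$ there is $a\in R$ with $x\in a^kR$ for all $k\geq1$. Hence $R$ has no nonzero nil quotient.

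A prime ideal of $R$ is invariant under multipliers, so it equals $M_n(Q)$ for a prime ideal $Q$ of $D$. Every prime quotient of $R$ thus has degree at least $n$. A nonzero commutative quotient, not being nil, would have a commutative prime quotient, so there is none. Therefore Theorem \ref{main} applies to any two algebras of this kind. Among them are all stable $C^*$-algebras, the algebras $M_n(L^1(G))$ for locally compact groups $G$, and radical algebras such as $M_n(D)$ with $D$ the Volterra algebra.
\end{example}

\section{Nonstandard mappings}\label{s4}

If $\Phi$ is standard, then \eqref{triple} shows that
\begin{equation}\label{test}
\lambda^2\Phi([[x,y],z])-[[\Phi(x),\Phi(y)],\Phi(z)]\in\cZ(B)\quad\forall x,y,z\in A.
\end{equation}
We use this to test the assumptions of Theorem \ref{main}. The example in \cite[Section 4]{BEPV} has the quotient $\CC$ on both sides. Our first example shows that it cannot be allowed on either side alone.

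\begin{example}[One commutative quotient]
Let $\mathcal D$ be the disc algebra, with coordinate function $\xi$. Let $E=M_3(\mathcal D)$ and $F=\CC1+\xi E$. Both are semisimple unital Banach algebras with center $\mathcal D1$, and $E$ has neither $\CC$ nor $M_2(\CC)$ as a quotient.

Nor is $M_2(\CC)$ a quotient of $F$. Indeed, a surjective homomorphism $F\to M_2(\CC)$ would send $\xi1$ to a scalar. If this scalar is nonzero, the images of the $\xi e_{ij}$ give a system of $3\times3$ matrix units in $M_2(\CC)$. If it is zero, the image of the ideal $\xi E$ has square zero and hence vanishes, so the range is one-dimensional. Both cases are impossible.

Let $\tau(x)=\frac13\operatorname{tr}(x)1$ and define
\[
\Phi\colon E\to F,\qquad\Phi(x)=\xi\bigl(x-\tau(x)\bigr)+\tau(x).
\]
This is a bounded linear bijection with $[\Phi(x),\Phi(y)]=\xi^2[x,y]$, so it preserves commutativity in both directions. For $\Phi$ and the triple $(e_{11},e_{12},e_{22})$, \eqref{test} gives $\lambda^2=\xi^2$. For $\Phi^{-1}$ and the triple $(\xi e_{11},\xi e_{12},\xi e_{22})$, it gives $\lambda^2\xi^2=1$. Since $\xi$ is not invertible, neither $\Phi$ nor $\Phi^{-1}$ is standard.
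\end{example}

\begin{example}[Quotients of degree $2$ and nil quotients]\label{m2}
Let $N$ be a nonzero faithful commutative complex algebra, and let $\Theta\colon M_2(N)\to M_2(N)$ double the $(1,2)$ entry and fix the others. Matrices $x$ and $y$ commute exactly when the vectors $(x_{11}-x_{22},x_{12},x_{21})$ and $(y_{11}-y_{22},y_{12},y_{21})$ have zero cross product. So $\Theta$ preserves commutativity.

Choose $a,b,c\in N$ with $abc\ne0$. If $\Theta$ were standard, then \eqref{test} for the triples $(ae_{11},be_{12},ce_{22})$ and $(ae_{12},be_{21},ce_{12})$ would make both $(\lambda^2-1)abc\,e_{12}$ and $(\lambda^2-2)abc\,e_{12}$ central. Their difference is not central, so $\Theta$ is not standard.

For $N=\CC$ this is the familiar obstruction to allowing the quotient $M_2(\CC)$ on both sides. Next, let $N$ have the basis $\{t^q:q\in\mathbb Q,\ 0<q<1\}$, with $t^pt^q=t^{p+q}$ if $p+q<1$ and $t^pt^q=0$ otherwise. Then $N=N^2$ is faithful and locally nilpotent. So $M_2(N)$ is faithful and has no prime quotient and no nonzero commutative quotient. The condition on nil quotients therefore cannot be deleted from Theorem \ref{main}.
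\end{example}

\begin{example}[Characteristic $2$]
Let $K=\mathbb F_2(t)$ and $A=B=M_3(K)$, a simple unital ring of degree $3$. The squares form an $\mathbb F_2$-subspace of infinite codimension in $K$, and $B$ is countable. So there is an additive surjection $\psi\colon K\to B$ that vanishes on all squares. Put $\Phi(x)=\psi(\operatorname{tr}x)$. Since $\operatorname{tr}(x^2)=(\operatorname{tr}x)^2$, we have $\Phi(x^2)=0$, and \eqref{cond} holds. But $\Phi$ is surjective and vanishes on commutators, so \eqref{test} fails. Thus Theorem \ref{main} does not extend to arbitrary rings.
\end{example}

\begin{example}[Annihilators]
Let $E$ be the algebra of complex $5\times5$ matrices whose first column and last row are zero, and let
\[
A=B=(E\times E)/\CC(e_{15},-e_{15}).
\]
This algebra is generated as an ideal by a copy of $M_3(\CC)\times M_3(\CC)$, so it is admissible. Its prime quotients are isomorphic to $M_3(\CC)$. Its center is spanned by the common image $w$ of the two copies of $e_{15}$, and $wB=Bw=0$.

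Let $\Phi$ be a linear bijection of $B$ that fixes $w$ and induces $(x,y)\mapsto(x,2y)$ modulo $\CC w$. Then \eqref{cond} holds. Suppose that \eqref{test} holds with $\lambda$ any bimodule automorphism of $B$. Since $e_{12}=[[e_{12},e_{22}],e_{22}]$, modulo $\CC w$ we get $\lambda^2e_{12}\equiv e_{12}$ in the first copy of $E$ and $\lambda^2e_{12}\equiv4e_{12}$ in the second. Multiplying by the respective copies of $e_{25}$ gives $w=\lambda^2w=4w$, a contradiction. So faithfulness cannot be omitted.
\end{example}

We close by showing that the condition on quotients is necessary for each individual domain.

\begin{corollary}
For a unital complex Banach algebra $A$, the following are equivalent:
\begin{enumerate}
\item[\rm(i)] neither $\CC$ nor $M_2(\CC)$ is a quotient of $A$;
\item[\rm(ii)] every additive mapping satisfying \eqref{cond} from $A$ onto a unital complex Banach algebra without characters is standard.
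\end{enumerate}
\end{corollary}

\begin{proof}
Corollary \ref{banach} shows that (i) implies (ii).

If $\pi\colon A\to M_2(\CC)$ is a surjective homomorphism, then $\Theta\pi$ satisfies \eqref{cond}, and it violates \eqref{test} by the computation in Example \ref{m2}.

Suppose that $A$ has a character $\chi$. A transcendence basis of $\CC$ over $\mathbb Q$ has the cardinality of the continuum, and every mapping from it to a complex vector space extends to a derivation on $\CC$. Hence there is an additive surjection $d\colon\CC\to M_3(\CC)$ with $d(st)=s\,d(t)+t\,d(s)$. The mapping $\Phi=d\chi$ satisfies $\Phi(x^2)=2\chi(x)\Phi(x)$, and therefore \eqref{cond}. It is surjective and vanishes on commutators, so it violates \eqref{test}.
\end{proof}

\end{document}
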